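\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@thm\makeatother

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Ten}{\operatorname{Ten}}
\newcommand{\Defres}{\operatorname{Defres}}
\newcommand{\Teninf}{\operatorname{Teninf}}
\newcommand{\Indinf}{\operatorname{Indinf}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbf{T}}
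\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large\bf A sectional characterization of the Dade group for all primes}
\vspace{1cm}\par
\begin{footnotesize}
\noindent{\bf Abstract :}
Let $D(P)$ be the Dade group of a finite $p$-group $P$ over a field of characteristic~$p$. For odd~$p$, Bouc and Th\'evenaz expressed $D(P)$ as a limit of Dade groups of sections of order at most~$p^3$. We settle the remaining case $p=2$, over any field: $D(P)$ is the limit of the groups $D(T/S)$, where $T/S$ runs through the sections of $P$ isomorphic to a subquotient of the extraspecial group $D_8*Q_8$ of order~$32$. More precisely, a class of $2$-groups yields such a description if and only if it contains nine specific groups, and we compute the defect at each of them. The proof is uniform in~$p$. It also gives the obstruction group of the gluing problem for endo-permutation modules, for every prime.
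\par\end{footnotesize}

\section{Introduction}

\noindent
The endo-permutation modules of a finite $p$-group $P$, over a field $k$ of characteristic~$p$, are organized by the Dade group $D(P)$, whose structure was determined by Bouc~\cite{BoDade}. In applications, one is often given modules for various sections of~$P$, and one asks whether they come from a single module for~$P$. For a class $\cY$ of finite $p$-groups, this leads to the map
$$\eta^{\cY}(P)=\prod_{(T,S)}\Defres^P_{T/S}:\;D(P)\longrightarrow\varprojlim_{(T,S)\in\cY(P)}D(T/S)\,,$$
where $\cY(P)$ is the set of sections $(T,S)$ of $P$ with $T/S\in\cY$, and the limit refers to deflation--restrictions and conjugations.

Carlson and Th\'evenaz \cite{CT2} found, for every prime, a finite class for which this map is injective. For odd~$p$, Bouc and Th\'evenaz \cite{BT3} proved that it is bijective for the class of groups of order at most $p^3$ and exponent dividing~$p$, and that neither group of order $p^3$ can be omitted. They left the case $p=2$ open and listed several obstacles to their method. In this paper we find, for every prime and every field, all the classes for which the map is bijective.

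Let $X$ denote the extraspecial group of order $p^3$ and exponent $p$ if $p$ is odd, and the dihedral group $D_8$ if $p=2$. The symbol $*$ denotes a central product.

\begin{thm}\label{main}
Let $p$ be any prime and $k$ any field of characteristic~$p$. Let $\cC$ be the class of groups isomorphic to one of
$$\begin{array}{ll}
C_4,\ \ C_2^2,\ \ Q_8,\ \ D_8,\ \ C_4\times C_2,\ \ C_2^3,\ \ Q_8\times C_2,\ \ D_8*C_4,\ \ D_8*Q_8&\text{if }p=2,\\[1mm]
C_p,\ \ C_p^2,\ \ C_p^3,\ \ X&\text{if $p$ is odd.}
\end{array}$$
Let $\cY$ be a class of finite $p$-groups, closed under isomorphisms. Then $\eta^{\cY}(P)$ is an isomorphism for every finite $p$-group $P$ if and only if $\cY$ contains~$\cC$.
\end{thm}

For odd $p$ this is essentially the theorem of~\cite{BT3}, which we prove again along the way. The nine $2$-groups are all subquotients of the last one, so the new case can be stated as follows.

\begin{cor}
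Let $p=2$ and let $\cY$ be closed under taking subquotients. Then $\eta^{\cY}(P)$ is an isomorphism for every finite $2$-group $P$ if and only if $\cY$ contains the extraspecial group $D_8*Q_8$ of order~$32$.
\end{cor}

Theorem~\ref{main} follows from a more precise statement. Let $L(P)$ be the limit of the groups $D(T/S)$ over all \emph{proper} sections of~$P$, and let $\eta_P:D(P)\to L(P)$ be the natural map. When $p=2$, put $c=2$ if $k$ contains a primitive cube root of unity, and $c=1$ otherwise.

\begin{thm}\label{table}
The map $\eta_P$ is an isomorphism if $P\notin\cC$. For $P\in\cC$, its kernel and cokernel are as follows, with $p=2$ on the left and $p$ odd on the right.
$$\begin{array}[t]{c|c|c}
P&\Ker\eta_P&\Coker\eta_P\\ \hline
C_4&\Z/2&0\\
C_2^2&\Z&0\\
Q_8&(\Z/2)^c&(\Z/2)^2\\
D_8&0&(\Z/2)^2\\
C_4\times C_2&0&(\Z/2)^2\\
C_2^3&0&\Z^6\\
Q_8\times C_2&0&(\Z/2)^{4c}\\
D_8*C_4&0&(\Z/2)^{c+2}\\
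D_8*Q_8&0&(\Z/2)^{4c}
\end{array}
\qquad
\begin{array}[t]{c|c|c}
P&\Ker\eta_P&\Coker\eta_P\\ \hline
C_p&\Z/2&0\\
C_p^2&\Z&(\Z/2)^p\\
C_p^3&0&\Z^{p^2+p}\\
X&0&(\Z/p)^p
\end{array}$$
\end{thm}

It is not clear in advance that a finite list exists when $p=2$. The proof in~\cite{BT3} treats the torsion subgroup $D_{tors}$ and the quotient $D/D_{tors}$ separately. For $p=2$, this quotient requires dihedral groups of all orders, while the subgroup $D^\Omega$ generated by relative syzygies requires quaternion groups of all orders (Remark~\ref{infinite}). Both infinite families disappear when $D$ is kept in one piece.

Our method also solves the gluing problem, which asks for the cokernel of
$$r_P:\;D(P)\longrightarrow\varprojlim_{1<S\leq P}D\big(N_P(S)/S\big)\,.$$
For odd $p$, torsion elements were treated in~\cite{BT2}. Bouc \cite{BoGlue} then embedded the cokernel in a first cohomology group of the poset of elementary abelian subgroups of rank at least~$2$, and Co\c skun and Yal\c c\i n \cite{CY} identified the image. For $p=2$, the results of \cite{CY} on the Dade group concern only torsion elements. We write $\TT(R)$ for the group of endo-trivial $kR$-modules and $\Omega$ for the class of the augmentation ideal.

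\begin{thm}\label{gluing}
Let $p$ be any prime. If $P$ has no normal subgroup isomorphic to $C_p^2$, then $r_P$ is surjective. If $E$ is such a subgroup, then
$$\Coker r_P\;\cong\;\bigoplus_S\ \TT\big(C_P(S)/S\big)\big/\Z\Omega\,,$$
where $S$ runs, up to conjugation, through the subgroups of order $p$ of $P$ which do not centralize~$E$.
\end{thm}

The proofs run as follows. We fix a normal subgroup $E\cong C_p^2$ and first show that the sections $(T,S)$ with $S\cap E\neq1$ can always be glued. Next, we identify the elements of $D(P)$ vanishing on these sections with the integer valued functions, constant on conjugacy classes, on the subgroups $S$ with $S\cap E=1$. The value at $S$ can be read in the section $(SE,C_S(E))$, of order at most~$p^3$. Since functions can be glued, only the sections with $TE=P$ and $C_S(E)=1$ remain, and the detection theorem then leaves very few possibilities for~$P$.

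The use of $E$ goes back to Roquette~\cite{Ro}. The section $(SE,C_S(E))$ comes from Bouc's work on the Burnside functor (\cite[Lemma~6.15]{BoDade}, \cite[Theorem~3.7]{BoRat}). The presence of the two central products in $\cC$ reflects the congruences modulo $4$ and $8$ in the classification of endo-trivial modules~\cite{CT3}. We rely on the detection theorem of \cite{CT2} and on the classification in~\cite{BoDade}, but not on the main theorem of~\cite{BT3}.

Finally, a short appendix answers a question raised in \cite[Remark~5.2]{BT3}.

\section{The Dade group}

\noindent
This section gathers the known results that we use. All groups are finite. A \emph{section} of a $p$-group $P$ is a pair $(T,S)$ with $S\trianglelefteq T\leq P$. It is \emph{proper} if $(T,S)\neq(P,1)$. We call $(T',S')$ a \emph{subsection} of $(T,S)$ if $S\leq S'\leq T'\leq T$, and we identify these with the sections of~$T/S$.

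The maps $\Defres^P_{T/S}=\Def^T_{T/S}\Res^P_T$ and $\Teninf^P_{T/S}=\Ten_T^P\Inf^T_{T/S}$ obey the following rules (see \cite[Sections~2 and~3]{BT1}).
\begin{itemize}
\item[(R1)] They are transitive and commute with conjugation. Inner automorphisms act trivially.
\item[(R2)] If $N\trianglelefteq P$, then $\Defres^P_{T/S}\Inf^P_{P/N}$ is equal to $\Defres^{P/N}_{TN/SN}$ followed by inflation along $T/S\to TN/SN$.
\item[(R3)] If $N\leq H$ are normal subgroups of $P$, then $\Res^P_H\Ten_H^Py=\sum_{g\in[P/H]}{}^gy$ and $\Def^P_{P/N}\Ten_H^P=\Ten_{H/N}^{P/N}\Def^H_{H/N}$.
\end{itemize}
The Galois twists which prevent $D$ from being a biset functor for $p=2$ do not occur in these rules.

The subgroup $\TT(P)$ of endo-trivial classes consists of the elements of $D(P)$ killed by $\Defres^P_{T/S}$ whenever $S\neq1$ (see \cite[Lemma~1.2]{BT1}). We let $\TT_0(P)$ be the subgroup of those which also restrict to zero on every proper subgroup. Thus $\TT_0(P)=\Ker\eta_P$.

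\begin{thm}[{\cite[Theorem~13.1]{CT2}}]\label{detection}
Let $\cD$ consist of $C_p$ and $C_p^2$ if $p$ is odd, and of $C_4$, $C_2^2$ and $Q_8$ if $p=2$. An element of $D(P)$ is zero if it is killed by $\Defres^P_{T/S}$ for all $(T,S)\in\cD(P)$.
\end{thm}

In particular, $\TT(P)$ is detected on the subgroups belonging to~$\cD$, and $\TT_0(P)=0$ unless $P\in\cD$. For the next result, see \cite{Da} and \cite[Section~6]{CT1}.

\begin{prop}\label{small}
\leavevmode
\begin{itemize}
\item[(a)] If $P$ is cyclic, then $\TT(P)$ is generated by $\Omega$. It has order $2$ if $|P|>2$ and is trivial otherwise. Moreover $D(C_p)=\TT(C_p)$.
\item[(b)] If $V\cong C_p^2$, then $\TT(V)=\Z\Omega$ is infinite and $D(V)=\TT(V)\oplus\bigoplus_{|Q|=p}\Inf_{V/Q}^VD(V/Q)$.
\item[(c)] If $P$ is generalized quaternion, then $\Omega$ has order $4$ and $\TT(P)\cong\Z/4\oplus\Z/2$, except that $\TT(Q_8)=\Z\Omega$ when $c=1$.
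\end{itemize}
\end{prop}

It follows that $\TT_0(C_p^2)\cong\Z$, that $\TT_0(C_4)\cong\Z/2$, and that $\TT_0(C_p)\cong\Z/2$ for odd~$p$.

\begin{lem}\label{two}
Let $p=2$.
\begin{itemize}
\item[(a)] Let $t\in\TT(P)$ and let $R$, $R'$ be subgroups of order $4$. If $\Res^P_Rt=n\Omega$ and $\Res^P_{R'}t=n'\Omega$, then $n\equiv n'\pmod2$.
\item[(b)] $\TT_0(Q_8)\cong(\Z/2)^c$.
\item[(c)] If an automorphism $\alpha$ of $Q_8$ interchanges two subgroups of order $4$, then its fixed points in $\TT(Q_8)$ are the multiples of~$\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
(a) An endo-trivial module in the class $t$ restricts to $\Omega^n(k)\oplus(\text{free})$ on~$R$, so its dimension is $(-1)^n$ modulo~$4$.

(b) and (c) are clear if $c=1$, so let $\zeta\in k$ be a primitive cube root of unity. Choose generators $a,b$ of $Q_8$ which are interchanged by $\alpha$ modulo the centre. Dade's module $W$ is given by
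$$a\mapsto\begin{pmatrix}1&0&0\\1&1&0\\0&1&1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}1&0&0\\ \zeta&1&0\\0&\zeta^2&1\end{pmatrix}.$$
It is uniserial, and it is endo-trivial because its restriction to the centre is $k\oplus(\text{free})$. Its class $w$ is not a multiple of $\Omega$, since $3\not\equiv\pm1\pmod8$. On $W/\rad^2W$ we have $b-1=\zeta(a-1)$. For the dual of $W$, and for its twist by~$\alpha$, the corresponding scalar is~$\zeta^2$. Hence $w$ is not fixed by~$\alpha$, which proves (c) as $\Z\Omega$ has index~$2$. Also $w\neq-w$, so $2w=2\Omega$. By the proof of~(a), $\TT_0(Q_8)$ consists of the classes of dimension $1$ modulo~$4$. These are $0$, $2\Omega$ and $w\pm\Omega$, and (b) follows.
\end{proof}

Let $B^*$ be the dual of the Burnside functor. We view $B^*(P)$ as the group of functions from the subgroups of $P$ to $\Z$ which are constant on conjugacy classes. Then $(\Defres^P_{T/S}f)(R/S)=f(R)$. Rules (R1)--(R3) hold for~$B^*$, with induction in place of tensor induction. For a $P$-set~$U$, let $\omega_U(R)$ be $1$ if $U^R\neq\emptyset$ and $0$ otherwise, and let $\Omega_U\in D(P)$ be the corresponding relative syzygy. Thus $\Omega=\Omega_{P/1}$ and $\Omega_{P/P}=0$. The elements $\Omega_U$ generate a subgroup $D^\Omega(P)$.

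\begin{thm}[{\cite[Theorem~1.7]{BoRem}}]
There is a surjective morphism of biset functors $\Psi:B^*\to D^\Omega$ with $\Psi(\omega_U)=\Omega_U$ for every $P$-set~$U$.
\end{thm}

For $V\cong C_p^2$, expanding $f\in B^*(V)$ in the basis of the $\omega_{V/R}$ gives
\begin{equation}\label{rank2}
\Psi(f)=\Big(f(1)-\sum_{|Q|=p}f(Q)+pf(V)\Big)\Omega+\sum_{|Q|=p}\big(f(Q)-f(V)\big)\Omega_{V/Q}\,,
\end{equation}
where $\Omega_{V/Q}$ is inflated from $D(V/Q)$, hence is a torsion element.

A $p$-group has \emph{normal rank one} if it has no normal subgroup isomorphic to~$C_p^2$. It is then cyclic, generalized quaternion, or dihedral or semi-dihedral of order at least~$16$, and it has a unique faithful simple rational representation~$\Phi$. A section $(T,S)$ of $P$ is \emph{genetic} for a simple $\Q P$-module $V$ if $T/S$ has normal rank one, $V\cong\Indinf_{T/S}^P\Phi$, and $V$ and $\Phi$ have endomorphism algebras of the same dimension. Every $V$ has a genetic section. A choice of one for each isomorphism class of $V$ is a \emph{genetic basis} of~$P$ (see \cite[Chapter~9]{BoBook}).

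\begin{thm}[{\cite[Theorems~7.7 and~8.2]{BoDade}}]\label{classif}
We have $D(P)=D^\Omega(P)+D_{tors}(P)$. For any genetic basis of~$P$, the group $D_{tors}(P)$ is the sum of the subgroups $\Teninf_{T/S}^P\TT_{tors}(T/S)$, where $(T,S)$ runs through the basis.
\end{thm}

\section{Limits and proper sections}

\noindent
Let $\Sigma$ be a set of sections of $P$, closed under conjugation. We write $\varprojlim_\Sigma D$ for the group of families $u=(u_{T,S})_{(T,S)\in\Sigma}$, with $u_{T,S}\in D(T/S)$, such that
$$\Defres^{T/S}_{T'/S'}u_{T,S}=u_{T',S'}\qquad\text{and}\qquad{}^gu_{T,S}=u_{{}^gT,{}^gS}$$
whenever $(T',S')\in\Sigma$ is a subsection of $(T,S)\in\Sigma$ and $g\in P$. We abbreviate $u_{T,1}$ to~$u_T$. Every $x\in D(P)$ defines the family $(\Defres^P_{T/S}x)$. The same notation applies to~$B^*$.

\begin{lem}\label{induct}
Let $\cY$ be closed under isomorphisms and let $P\notin\cY$. Assume that $\eta^{\cY}(R)$ is an isomorphism whenever $|R|<|P|$. Then $\eta^{\cY}(P)$ is an isomorphism if and only if $\eta_P$ is.
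\end{lem}

\begin{proof}
Let $u\in\varprojlim_{\cY(P)}D$ and let $(T,S)$ be a proper section. By assumption, there is a unique element of $D(T/S)$ whose images in the subsections belonging to $\cY(P)$ are those prescribed by~$u$. By uniqueness, these elements form a compatible family. So the projection $L(P)\to\varprojlim_{\cY(P)}D$ is bijective, and its composite with $\eta_P$ is $\eta^{\cY}(P)$.
\end{proof}

\begin{cor}\label{reduction}
Theorem~\ref{table} implies Theorem~\ref{main}.
\end{cor}

\begin{proof}
If $P\in\cY$, then $\eta^{\cY}(P)$ is an isomorphism, since a family is determined by its component at $(P,1)$. If $\cY\supseteq\cC$, the other groups are handled by induction on~$|P|$, using the lemma. Conversely, if all the maps $\eta^{\cY}(P)$ are isomorphisms, the lemma shows that $\eta_P$ is an isomorphism for every $P\notin\cY$. By the table, such a group is not in~$\cC$.
\end{proof}

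\section{Normal subgroups of rank two}

\noindent
In this section, $E\cong C_p^2$ is a normal subgroup of $P$. We put $H=C_P(E)$, which has index $1$ or~$p$, and we fix a subgroup $Z\leq E\cap Z(P)$ of order~$p$. Every other subgroup of order $p$ of $E$ has normalizer~$H$.

Let $\Sigma_E$ be the set of sections $(T,S)$ with $S\cap E\neq1$. For $F=D$ or $F=B^*$, let $F_E(P)$ be the kernel of the natural map
$$\rho:F(P)\longrightarrow\varprojlim\nolimits_{\Sigma_E}F\,,$$
and let $I_EF(P)$ be the sum of the images of the maps $\Teninf_{T/S}^P$ for $(T,S)\in\Sigma_E$ (read $\Indinf$ if $F=B^*$). Note that $B^*_E(P)$ consists of the functions vanishing on every subgroup which meets $E$ non-trivially.

\begin{lem}\label{split}
The map $\rho$ is surjective, and $F(P)=I_EF(P)\oplus F_E(P)$.
\end{lem}

\begin{proof}
Let $Q_1,\dots,Q_m$ represent the $P$-conjugacy classes of subgroups of order $p$ of $E$ other than~$Z$. If $(T,S)\in\Sigma_E$, then $T$ normalizes $S\cap E$. So $(T,S)$ is a subsection of $(P,Z)$ or of a conjugate of some $(H,Q_i)$. Let $F_i$ be the kernel of the deflation $F(H/Q_i)\to F(H/E)$, and define
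$$\theta:F(P/Z)\oplus\bigoplus_iF_i\longrightarrow I_EF(P)\,,\qquad(a,(y_i))\mapsto\Inf_{P/Z}^Pa+\sum_i\Teninf_{H/Q_i}^Py_i\,.$$
We have $F(H/Q_i)=F_i+\Inf F(H/E)$, and $\Teninf_{H/E}^P$ factors through $\Inf_{P/Z}^P$. Hence $\theta$ is surjective, by~(R1). It now suffices to show that $\rho\theta$ is bijective.

Let $y_i\in F_i$ and $x_i=\Teninf_{H/Q_i}^Py_i$. By (R2), $\Inf_{H/Q_i}^Hy_i$ is killed by deflation to $H/Q$, for every subgroup $Q\neq Q_i$ of order $p$ of~$E$. By (R3), it follows that
$$\Def^P_{P/Z}x_i=0\,,\qquad\Defres^P_{H/Q_i}x_i=y_i\,,\qquad\Defres^P_{H/Q_j}x_i=0\quad(j\neq i)\,.$$
Thus, for $u\in\varprojlim_{\Sigma_E}F$, the equation $\rho\theta(a,(y_i))=u$ is equivalent to
$$a=u_{P,Z}\qquad\text{and}\qquad y_i=u_{H,Q_i}-\Defres^P_{H/Q_i}\Inf_{P/Z}^Pa\quad\text{for all }i\,.$$
This $y_i$ does lie in $F_i$, because both terms deflate to $u_{H,E}$.
\end{proof}

Let $S$ be a subgroup with $S\cap E=1$, and put $S_0=S\cap H$. Then $(SE,S_0)$ is a section. Its quotient is isomorphic to $E$ if $S\leq H$. Otherwise it is isomorphic to~$X$, with centre $S_0Z/S_0$.

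\begin{prop}\label{key}
The map $\Psi:B^*_E(P)\to D_E(P)$ is an isomorphism. Moreover, if $f\in B^*_E(P)$, if $S\cap E=1$, and if $\Defres^P_{SE/S_0}\Psi(f)=0$, then $f(S)=0$.
\end{prop}

\begin{proof}
We start with the second assertion, which implies injectivity. Every subgroup of $S_0E$ properly containing $S_0$ meets $E$ non-trivially. So (\ref{rank2}) gives $\Defres^P_{S_0E/S_0}\Psi(f)=f(S_0)\Omega$, and $f(S_0)=0$. If $S\neq S_0$, the subgroups of order $p$ of $SZ/S_0\cong C_p^2$ are $S_0Z/S_0$ and the $p$ conjugates of $S/S_0$ under~$E$. By (\ref{rank2}), the coefficient of $\Omega$ in $\Defres^P_{SZ/S_0}\Psi(f)$ is $f(S_0)-pf(S)$. Hence $f(S)=0$.

For surjectivity, we first recall why $P$ has a genetic basis contained in~$\Sigma_E$ (compare \cite[Section~5]{BoDade}). Let $V$ be a simple $\Q P$-module. As $E$ is not cyclic, $V^Q\neq0$ for some subgroup $Q$ of order $p$ of~$E$, and we take $Q=Z$ if possible. If $Q$ is normal in~$P$, then $V=V^Q$. Otherwise $V^E=0$, and $V^Q$ is an isotypic component of $\Res_E^PV$ with stabilizer~$H$. By Clifford theory, $V^Q$ is then a simple $\Q(H/Q)$-module, $V\cong\Ind_H^PV^Q$, and $\End_{\Q P}V\cong\End_{\Q H}V^Q$. In both cases, a genetic section of $N_P(Q)/Q$ for $V^Q$ is a genetic section of $P$ for~$V$, and it lies in~$\Sigma_E$.

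Theorem~\ref{classif} now gives $D(P)=\Psi(B^*(P))+I_ED(P)$. Since $\Psi$ maps $I_EB^*(P)$ into $I_ED(P)$, Lemma~\ref{split} for $B^*$ yields
$$D(P)=\Psi(B^*_E(P))+I_ED(P)\,.$$
But $\Psi(B^*_E(P))\subseteq D_E(P)$, and $D_E(P)\cap I_ED(P)=0$ by Lemma~\ref{split} for~$D$. So $\Psi(B^*_E(P))=D_E(P)$.
\end{proof}

We record a well-known consequence. Suppose that $E$ is central, and let $t\in\TT(P)$. Then $t=\Psi(f)$ with $f\in B^*_E(P)$, and $f(S)=0$ for all $S\neq1$. Therefore
\begin{equation}\label{centre}
\TT(P)=\Z\Omega\qquad\text{if $Z(P)$ is not cyclic.}
\end{equation}

The next theorem is our main tool. Observe that, for any section $(T,S)$, the pair $(TE,S\cap H)$ is a section having $(T,S)$ as a subsection.

\begin{thm}\label{extend}
Let $\Sigma\supseteq\Sigma_E$ be a set of sections of $P$, closed under conjugation and under taking subsections, and let $u\in\varprojlim_\Sigma D$. There exists $x\in D(P)$ such that
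$$u_{T,S}=\Defres^P_{T/S}x\qquad\text{whenever }(TE,S\cap H)\in\Sigma\,.$$
\end{thm}

\begin{proof}
By Lemma~\ref{split}, we may assume that $u$ vanishes on~$\Sigma_E$. Call $(T,R)$ an \emph{$E$-section} if $E\leq T$ and $R\cap E=1$. In that case $[R,E]\leq R\cap E=1$, so $R\leq H$. Moreover $\bar E=ER/R\cong C_p^2$ is normal in $T/R$, and a subgroup $S/R$ meets $\bar E$ trivially if and only if $S\cap E=1$.

If $(T,R)$ is an $E$-section in~$\Sigma$, it follows that $u_{T,R}\in D_{\bar E}(T/R)$. By Proposition~\ref{key}, $u_{T,R}=\Psi(f_{T,R})$ for a unique $f_{T,R}\in B^*_{\bar E}(T/R)$. By uniqueness, these functions are compatible with conjugation, and with deflation--restriction from one $E$-section to another.

If $S\cap E=1$, then $(SE,S_0)$ is an $E$-section, and it is a subsection of every $E$-section $(T,R)$ with $R\leq S\leq T$. Define $f\in B^*_E(P)$ by
$$f(S)=\begin{cases}f_{SE,S_0}(S/S_0)&\text{if $S\cap E=1$ and $(SE,S_0)\in\Sigma$,}\\0&\text{otherwise.}\end{cases}$$
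Then $\Defres^P_{T/R}f=f_{T,R}$ for every $E$-section $(T,R)\in\Sigma$. So the family defined by $x=\Psi(f)$ agrees with $u$ on these sections, on~$\Sigma_E$, and hence on all their subsections. This proves the theorem, because $(TE,S\cap H)$ is either an $E$-section or an element of~$\Sigma_E$.
\end{proof}

\section{The main result}

\noindent
We now prove Theorem~\ref{table}. The kernels $\Ker\eta_P=\TT_0(P)$ were found in Section~2, so only the cokernels remain. We begin with the groups to which Section~4 does not apply.

\begin{prop}\label{rankone}
Let $P$ have normal rank one. Then $r_P$ is surjective. The map $\eta_P$ is surjective unless $P\cong Q_8$, in which case its cokernel is $(\Z/2)^2$.
\end{prop}

\begin{proof}
We may assume $P\neq1$. Let $Z$ be the central subgroup of order~$p$. If a subgroup $S\neq1$ does not contain~$Z$, then $P$ is dihedral or semi-dihedral and $|N_P(S)/S|=2$, so $D(N_P(S)/S)=0$. Hence a compatible family $u$ agrees with the family of $\Inf_{P/Z}^Pu_{P,Z}$ on all sections with $S\neq1$. This shows that $r_P$ is surjective, and that $\eta_P$ has the same cokernel as
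$$\TT(P)\longrightarrow\varprojlim_{R<P}\TT(R)\,.$$
If $P$ is cyclic, the limit is generated by the image of~$\Omega$. If $P\cong Q_8$, the limit is $\TT(C_4)^3\cong(\Z/2)^3$, and the image is the diagonal by Lemma~\ref{two}(a).

In the remaining cases $p=2$ and $|P|\geq16$. Let $A$ be the cyclic subgroup of index $2$ and $C$ its subgroup of order~$4$. The set $P\setminus A$ consists of two conjugacy classes. Let $g_1,g_2$ be representatives, and put $R_i=\langle g_i,C\rangle$. Then $R_i\cong D_8$ if $g_i$ is an involution, and $R_i\cong Q_8$ otherwise. Every subgroup of $P$ belonging to $\cD$ is conjugate to a subgroup of $R_1$ or~$R_2$. By Theorem~\ref{detection}, a family $u\in\varprojlim_{R<P}\TT(R)$ is determined by $u_{R_1}$ and~$u_{R_2}$.

An element of order $8$ of $A$ normalizes $R_i$, fixes $u_{R_i}$, and interchanges the two maximal subgroups of $R_i$ other than~$C$. We claim that $u_{R_i}=n_i\Omega$ for some~$n_i$. If $R_i\cong Q_8$, this is Lemma~\ref{two}(c). If $R_i\cong D_8$, then $u_{R_i}$ restricts to the same multiple $n_i\Omega$ on both four-groups, hence also on $C$ by Lemma~\ref{two}(a), and Theorem~\ref{detection} applies. Here $n_i\in\Z$ if $R_i\cong D_8$ and $n_i\in\Z/4$ if $R_i\cong Q_8$. Restriction to $C$ gives
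$$n_1\equiv n_2\pmod2\,.$$

If $P$ is generalized quaternion, there are only $8$ such pairs. As $\TT(P)$ has order $8$ and embeds in the limit, we are done. Otherwise we may assume that $S=\langle g_1\rangle$ has order~$2$. The element $\Omega_{P/S}$ is endo-trivial, since its deflation to $P/Z$ is zero. It restricts to $-\Omega$ on $SZ$, by (\ref{rank2}), and to $\Omega$ on~$R_2$, which acts freely on~$P/S$. So $\Omega$ and $\Omega_{P/S}$ give the pairs $(1,1)$ and $(-1,1)$, and these generate all pairs with $n_1\equiv n_2\pmod2$.
\end{proof}

\begin{prop}\label{twosmall}
The cokernel of $\eta_P$ is as stated in Theorem~\ref{table} if $P\cong C_p^2$ or $P\cong X$.
\end{prop}

\begin{proof}
Choose a normal subgroup $E\cong C_p^2$, and let $L_E$ be the group of families in $L(P)$ vanishing on~$\Sigma_E$. By Lemma~\ref{split}, $\Coker\eta_P\cong L_E/\eta_P(D_E(P))$. If $P=E$, then $L_E\cong D(C_p)^{p+1}$, and the image of $D_E(P)=\Z\Omega$ is the diagonal. The result follows in this case.

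Let $P=X$. A family $u\in L_E$ is given by its components at the maximal subgroups, and $u_E=n_0\Omega$. Let $E_i=S_iZ$ be the other subgroups isomorphic to~$C_p^2$, where $|S_i|=p$. There are $p$ of them if $p$ is odd, and one if $p=2$. The element $u_{E_i}$ is $P$-invariant and deflates to zero on $E_i/Z$. By Proposition~\ref{small}(b),
$$u_{E_i}=n_i\Omega+b_i\sum_Q\Omega_{E_i/Q}\,,$$
where $Q$ runs through the $p$ conjugates of~$S_i$, and where $b_i\in\Z/2$ if $p$ is odd and $b_i=0$ if $p=2$. The only further condition is that the components agree on~$Z$. For odd $p$ it reads $n_i+b_i\equiv n_0\pmod2$, so $L_E\cong\Z^{p+1}$, with coordinates $n_0,\dots,n_p$. For $p=2$ it is void, and there is one more maximal subgroup $C\cong C_4$. So $L_E\cong\Z^2\oplus\Z/2$, with coordinates $n_0$, $n_1$ and~$u_C$.

By Proposition~\ref{key}, $D_E(P)$ consists of the elements $\Psi(f)$, where the integers $f(1)$ and $f(S_i)$ are arbitrary. By (\ref{rank2}), the coordinates of $\Psi(f)$ are $n_0=f(1)$, $n_i=f(1)-pf(S_i)$ and, if $p=2$, $u_C=f(1)\Omega$. The cokernel is therefore $(\Z/p)^p$ for odd~$p$, and $(\Z/2)^2$ for $p=2$.
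\end{proof}

For the other groups, we need a slight sharpening of the detection theorem.

\begin{lem}\label{sharp}
Let $Z$ be a central subgroup of order $p$ of a $p$-group~$C$. Let $t\in\TT(C)$ be non-zero, and assume that $t$ restricts to zero on every proper subgroup containing~$Z$. Then $C\in\cD$ and $t\in\TT_0(C)$.
\end{lem}

\begin{proof}
By Theorem~\ref{detection}, $\Res^C_Rt\neq0$ for some subgroup $R\in\cD$. Then $RZ=C$. Suppose that $C\notin\cD$. Then $C=R\times Z$ and $|R|>p$. By (\ref{centre}), $t$ is a non-zero multiple of~$\Omega$. So its restriction to $R'\times Z$, where $R'<R$ has order~$p$, is non-zero. This is a contradiction, so $C\in\cD$. If $C\cong C_p^2$, then $t$ is a multiple of $\Omega$ vanishing on~$Z$, hence on all subgroups of order~$p$. In the other cases, every non-trivial subgroup contains~$Z$. Thus $t\in\TT_0(C)$.
\end{proof}

\begin{prop}\label{general}
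Suppose that $P$ has a normal subgroup isomorphic to~$C_p^2$, and that $P\not\cong C_p^2$ and $P\not\cong X$. Then $\eta_P$ is surjective unless $P$ is one of
$$C_p^3,\qquad C_4\times C_2,\qquad Q_8\times C_2,\qquad D_8*C_4,\qquad D_8*Q_8\,.$$
For these groups, the cokernel is as stated in Theorem~\ref{table}.
\end{prop}

\begin{proof}
We use the notation of Section~4, and we choose $E$ central if $Z(P)$ is not cyclic. Call a family $u\in L(P)$ \emph{reduced} if $u_{T,S}=0$ except possibly when
$$TE=P\qquad\text{and}\qquad S\cap H=1\,.$$

\emph{Step 1. The cokernel is isomorphic to the group of reduced families.}
By Theorem~\ref{extend}, applied to the proper sections, every family is congruent to a reduced one modulo the image of~$\eta_P$. Suppose that $\eta_P(x)$ is reduced. Then $x\in D_E(P)$, so $x=\Psi(f)$ with $f\in B^*_E(P)$. If $S\cap E=1$, the section $(SE,S_0)$ is proper, by our assumption on~$P$. So $SE\neq P$ or $S_0\neq1$, and $x$ vanishes on this section. By Proposition~\ref{key}, $f=0$ and $x=0$.

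\smallskip
\emph{Step 2. Let $u$ be reduced, with a non-zero component at some section with $S\neq1$. Then $P$ is $D_8*C_4$ or $D_8*Q_8$, $|S|=2$, and $u_{T,S}\in\TT_0(T/S)$ for $T=C_P(S)$.}
Since $S\cap H=1$, we have $|S|=p$ and $H\neq P$. In particular $Z(P)$ is cyclic. Moreover $N_P(S)=T=S\times C$, where $C=C_H(S)$. The element $t=u_{T,S}$ is non-zero, so $TE=P$. Hence $P$ is the central product of $SE\cong X$ and~$C$, with $SE\cap C=Z$. Thus $Z(C)\leq Z(P)$ is cyclic.

View $t$ as an element of $D(C)$. It is endo-trivial, because every subgroup properly containing $S$ meets $H$ non-trivially. If $Z\leq C'<C$, then $SC'E\neq P$, so $t$ restricts to zero on~$C'$. By Lemma~\ref{sharp}, $C\in\cD$ and $t\in\TT_0(C)$. Now $C\not\cong C_p^2$ as its centre is cyclic, and $C\neq Z$ as $P\not\cong X$. So $p=2$ and $C$ is $C_4$ or~$Q_8$.

\smallskip
\emph{Step 3. Let $u\neq0$ be reduced, with $u_{T,S}=0$ whenever $S\neq1$. Then $P$ is $C_p^3$, $C_4\times C_2$, $Q_8\times C_2$ or $D_8*C_4$, and $u_M\in\TT_0(M)$ for every maximal subgroup~$M$.}
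Let $M$ be a maximal subgroup with $u_M\neq0$. Then $u_M$ is endo-trivial and $ME=P$. The subgroup $M\cap E$ is normal of order~$p$, hence central. If $M\cap E\leq M'<M$, then $M'E\neq P$, so $u_{M'}=0$. By Lemma~\ref{sharp}, $M\in\cD$ and $u_M\in\TT_0(M)$.

We have $M\not\cong C_p$, since $P\neq E$. If $M\cong C_p^2$, then $P$ has order $p^3$ and is generated by elements of order~$p$. As $P\not\cong X$, it is~$C_p^3$. If $M\cong C_4$, then $P$ has order $8$ and is neither cyclic, quaternion nor dihedral, so it is $C_4\times C_2$. If $M\cong Q_8$, then $E$ acts trivially on $M/Z(M)$, hence by inner automorphisms on~$M$. Then $P=MC_P(M)$ with $|C_P(M)|=4$, so $P$ is $Q_8\times C_2$ or $Q_8*C_4\cong D_8*C_4$.

\smallskip
This proves the first assertion. It remains to see which components occur.

\smallskip
\emph{Step 4. The families of Step 3.}
Let $P$ be one of the five groups, and let $M\in\cD$ be a maximal subgroup not containing~$E$. Then $P=MC_P(M)$, so $P$ acts trivially on $\TT_0(M)$. Any element of $\TT_0(M)$, extended by zero, is therefore a reduced family. Hence the reduced families vanishing for $S\neq1$ form the group $\bigoplus_M\TT_0(M)$. For the five groups, in order, it is
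$$\TT_0(C_p^2)^{p^2+p},\qquad\TT_0(C_4)^2,\qquad\TT_0(Q_8)^4,\qquad\TT_0(Q_8),\qquad0\,.$$
By Step 2, this settles the first three groups.

\smallskip
\emph{Step 5. The components of Step 2.}
Let $P=D_8*C$, where $C$ is $C_4$ or~$Q_8$. The non-central involutions form $3$, respectively $5$, conjugacy classes, and only the class in $E$ lies in~$H$. Let $S\not\leq H$ have order~$2$. Then $T=C_P(S)\cong C_2\times C$ is a maximal subgroup with Frattini subgroup~$Z$, and $TE=P$. Let $e\in E\setminus Z$, and let $S'={}^eS$ be the other conjugate of~$S$. For $y\in\TT_0(T/S)$, put
$$v=\Inf_{T/S}^Ty+\Inf_{T/S'}^T{}^ey\,.$$
This is a $P$-invariant element of $D(T)$.

By (R2), the first summand vanishes on every proper section of~$T$, except possibly $(T,S)$ and the sections $(R,1)$ where $R$ is a complement to~$S$. The same holds for the second summand and~$S'$. A complement to $S$ or to $S'$ contains~$Z$, so it is a complement to both. On such a subgroup~$R$, the two summands are the pullbacks of $y$ along $r\mapsto rS$ and $r\mapsto r^eS$. These isomorphisms differ by an automorphism of $R$ which is trivial on~$R/Z$. Such an automorphism acts trivially on $\TT_0(R)$, since it is inner if $R\cong Q_8$, and $\TT_0(C_4)$ has order~$2$. So the two summands have the same restriction in $\TT_0(R)$. This group has exponent~$2$ (Lemma~\ref{two}(b)), and therefore $\Res^T_Rv=0$.

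The only proper sections of $P$ having $(T,S)$ as a subsection are $(T,S)$ and $(T,1)$, and similarly for~$S'$. Consequently
$$u_T=v\,,\qquad u_{T,S}=y\,,\qquad u_{T,S'}={}^ey\,,$$
extended by zero, is a reduced family, and it depends additively on~$y$. Thus the components of Step~2 can be prescribed independently for each class of~$S$. Together with Step~4, this shows that the reduced families form the group $\TT_0(C_4)^2\oplus\TT_0(Q_8)$ for $D_8*C_4$, and $\TT_0(Q_8)^4$ for $D_8*Q_8$.
\end{proof}

Propositions~\ref{rankone}, \ref{twosmall} and~\ref{general} cover all $p$-groups. This completes the proof of Theorem~\ref{table}, and hence of Theorem~\ref{main} by Corollary~\ref{reduction}. We give two consequences.

\begin{cor}
For every $p$-group $P$, restriction induces an isomorphism $\TT(P)\cong\varprojlim_R\TT(R)$, where $R$ runs through the subgroups of $P$ belonging to~$\cC$.
\end{cor}

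\begin{proof}
Since $\cD\subseteq\cC$, Theorem~\ref{detection} shows that $\eta^{\cC}(P)$ maps $\TT(P)$ onto the families vanishing for $S\neq1$. For the same reason, these are the compatible families of endo-trivial elements.
\end{proof}

\begin{cor}
Let $k$ be algebraically closed, let $G$ be a finite group with Sylow $p$-subgroup~$P$, and let $D(G)$ be the Dade group of $G$ defined in~\cite{La}. Let $\Upsilon(G)$ be its subgroup of Green correspondents of one-dimensional $kN_G(P)$-modules. Then
$$D(G)/\Upsilon(G)\cong\varprojlim_{(T,S)}D(T/S)\,,$$
where $T$ is a $p$-subgroup of $G$, $T/S\in\cC$, and all conjugations by elements of $G$ are allowed.
\end{cor}

\begin{proof}
By \cite[Theorem~7.3]{La}, the left hand side is the group of $G$-stable elements of $D(P)$. This is the limit of the groups $D(R)$ over the $p$-subgroups $R$ of~$G$. Now apply Theorem~\ref{main} to each~$R$.
\end{proof}

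\begin{rem}\label{infinite}
When $p=2$, no finite class gives an analogue of Theorem~\ref{main} for $D^\Omega$ or for $D/D_{tors}$. Since Lemma~\ref{induct} holds for these functors as well, it suffices to find families on proper sections which cannot be glued. We use the notation of the proof of Proposition~\ref{rankone}, with $|P|\geq16$.

Let $P$ be generalized quaternion, and let $x\in\TT(P)$ correspond to $(n_1,n_2)=(0,2)$. By Theorem~\ref{detection}, its restriction to each maximal subgroup is a multiple of~$\Omega$. So $\eta_P(x)$ has all its components in~$D^\Omega$. But $D^\Omega(P)=\Z\Omega+\Inf D^\Omega(P/Z)$, so $D^\Omega(P)\cap\TT(P)=\Z\Omega$ and $x\notin D^\Omega(P)$.

Let $P$ be dihedral, and let $M$ be the maximal subgroup containing~$R_1$. Put $u_R=\Omega$ for $R\leq M$, and let all other components be zero. This family is compatible modulo torsion, because $M$ meets the other maximal subgroups in a cyclic group. If it came from $x\in D(P)$ modulo torsion, then $x-\Inf_{P/Z}^P\Def^P_{P/Z}x$ would be endo-trivial with $(n_1,n_2)=(1,0)$. This is impossible.
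\end{rem}

\section{The gluing problem}

\noindent
The target of $r_P$ is the group $\varprojlim_\Sigma D$, where $\Sigma$ is the set of all sections $(T,S)$ with $S\neq1$. Indeed, such a section is a subsection of $(N_P(S),S)$.

\begin{proof}[Proof of Theorem~\ref{gluing}]
The first assertion is part of Proposition~\ref{rankone}. For the second, let $J$ be the group of families in $\varprojlim_\Sigma D$ which vanish whenever $S\cap H\neq1$. By Theorem~\ref{extend}, $J$ maps onto $\Coker r_P$.

The non-trivial subgroups $S$ with $S\cap H=1$ are the subgroups of order $p$ which do not centralize~$E$, and they satisfy $N_P(S)=C_P(S)$. Every larger subgroup meets $H$ non-trivially. So the components $u_{C_P(S),S}$ of a family in $J$ are endo-trivial, they determine the family, and they are subject only to conjugation invariance. Hence
$$J\cong\bigoplus_S\TT\big(C_P(S)/S\big)\,,$$
with $S$ as in the statement.

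By Proposition~\ref{key}, $r_P(x)\in J$ if and only if $x=\Psi(f)$, where $f$ vanishes on every subgroup meeting $H$ non-trivially. The integers $f(S)$ are then arbitrary, and $\Defres^P_{C_P(S)/S}x=f(S)\Omega$. So the image of $r_P$ meets $J$ in $\bigoplus_S\Z\Omega$.
\end{proof}

\begin{rem}
The summands in Theorem~\ref{gluing} are known from \cite{CT1,CT2,CT3}. For instance, let $p$ be odd and let $P$ be extraspecial of order $p^5$ and exponent~$p$. There are $p^3$ summands $\TT(X)/\Z\Omega\cong\Z^p$, in agreement with the rank $p^4$ found in~\cite{BoGlue}. For $p=2$, the obstruction group can have torsion and can depend on the field. If $P=D_8*Q_8$, there are four summands $\TT(Q_8)/\Z\Omega$. So every gluing problem for this group has a solution if and only if $k$ contains no primitive cube root of unity.
\end{rem}

\section{Appendix}

\noindent
Let $p$ be odd, and let $K(P)$ be the kernel of the map from the Burnside group $B(P)$ to the rational representation group of~$P$. Let $\mathcal X$ consist of $X$ and the elementary abelian $p$-groups. The proof in \cite{BT3} uses the surjection
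$$\varinjlim_{(T,S)\in\mathcal X(P)}K(T/S)\longrightarrow K(P)\,,$$
where the colimit refers to induction--inflations and conjugations. Remark~5.2 of that paper asks whether its kernel $M(P)$ is always zero.

\begin{prop}
$M(X\times C_p)\neq0$.
\end{prop}

\begin{proof}
Recall from \cite[Section~2]{BT3} that $K$ vanishes on groups of order at most~$p$, and that for $V\cong C_p^2$ the group $K(V)$ is generated by
$$\epsilon=V/1-\sum_{|Q|=p}V/Q+pV/V\,.$$
Let $Z$ be the centre of $X$, and let $I$, $J$ be non-conjugate non-central subgroups of order~$p$. Then $\delta=X/I-X/IZ-X/J+X/JZ$ lies in $K(X)$.

Put $P=X\times C_p$ and $E=Z(P)$. For each of the $p$ subgroups $Q\neq Z$ of order $p$ of~$E$, let $\delta_Q\in K(P/Q)$ correspond to $\delta$ under $X\cong P/Q$. We have
\begin{align*}
\Indinf_{IE/I}^P\epsilon&=P/I-P/IZ-\sum_{Q\neq Z}(P/IQ-P/IE)\,,\\
\Inf_{P/Q}^P\delta_Q&=P/IQ-P/IE-P/JQ+P/JE\,,
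\end{align*}
and therefore
$$\Ind_X^P\delta=\Indinf_{IE/I}^P\epsilon-\Indinf_{JE/J}^P\epsilon+\sum_{Q\neq Z}\Inf_{P/Q}^P\delta_Q\,.$$
The difference of the two sides, formed in the colimit, is an element $m\in M(P)$.

Define $\lambda$ on the summand indexed by $(X,1)$ as the coefficient of $X/I$ modulo~$p$, and let $\lambda$ be zero on all other summands. The section $(X,1)$ is maximal in $\mathcal X(P)$, and $P$ acts on $X$ by inner automorphisms. Moreover $\lambda$ kills $\Inf_{X/Z}^X\epsilon$, as well as the elements
$$\Ind_{I'Z}^X\epsilon=X/1-X/Z-pX/I'+pX/I'Z\,,$$
where $I'$ is non-central of order~$p$. So $\lambda$ induces a homomorphism from the colimit to $\Z/p$. Since $\lambda(m)=1$, we have $m\neq0$.
\end{proof}

\end{document}
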